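# A short proof of the $p$-energy bound for chromatic numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elphick, Tang and Zhang proved that, for every $p\ge0$, the ratio of the positive and negative $p$-energies of a graph gives a lower bound on its projective rank, and hence on its chromatic number. We give a one-page proof. A dimension count yields one inequality between the positive and negative eigenvalues, which does not involve $p$. Integrating it against $t^{p-2}$ gives the theorem. The same inequality extends the bound to all convex functions and determines the case of equality.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n$ vertices and at least one edge. A *$d/r$-representation* of $G$ is a family $(P_v)_{v\in V}$ of $d\times d$ orthogonal projectors of rank $r\ge1$ such that $P_vP_w=0$ whenever $vw\in E$. The *projective rank* $\xi_f(G)$ is the infimum of $d/r$ over all such representations [10]. We write $\chi$, $\chi_f$, $\chi_q$ and $\xi$ for the chromatic number, fractional chromatic number, quantum chromatic number and orthogonal rank. The last three are defined in Section 2.3.

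Throughout, $A$ is a nonzero Hermitian matrix indexed by $V$, with $A_{vw}=0$ unless $vw\in E$. The adjacency matrix is the main example. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$. They sum to zero, so both signs occur. For $p\ge0$ put
$$
\mathcal E_p^+=\sum_{\lambda_i>0}\lambda_i^p,\qquad 
\mathcal E_p^-=\sum_{\lambda_i<0}|\lambda_i|^p,\qquad
H(p)=\max\left\{\frac{\mathcal E_p^+}{\mathcal E_p^-},\frac{\mathcal E_p^-}{\mathcal E_p^+}\right\}^{1/|p-1|}.
$$
As in [5], $H(1)$ means $\lim_{p\to1}H(p)$.

**Theorem 1** (Elphick, Tang and Zhang [5]). *For every $p\ge 0$,*
$$
\chi(G)\ \ge\ \{\chi_f(G),\,\chi_q(G),\,\xi(G)\}\ \ge\ \xi_f(G)\ \ge\ 1+H(p).
$$

The content is in the last inequality; the others are standard.

**Previous results.** For $\chi$, the limit $p\to\infty$ is Hoffman's bound [9]. The case $p=2$ is due to Ando and Lin [1], and the case $p=0$ to Elphick and Wocjan [6]. The case $p=2$ was extended to $\chi_f$ by Guo and Spiro [7] and to the vector chromatic number by Coutinho, Spier and Zhang [4]. The case $p=0$ was extended to $\xi$ by Wocjan and Elphick [11], but remained a conjecture for $\chi_f$ and $\xi_f$ until [5]. To our knowledge, the proof in [5] is the only previous proof of the full theorem.

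**What is new.** We give a simpler proof of Theorem 1, for all $p\ge0$ and all Hermitian edge weights. It rests on the inequality (1) below, which does not appear in [5] and which we have not seen elsewhere. We use only the spectral theorem for $A$, basic properties of the trace, and two elementary integrals. Section 2 is the complete proof. Section 3 compares it with earlier arguments and credits the ideas it borrows. Section 4 records by-products.

## 2. The proof

Fix a $d/r$-representation $(P_v)$ of $G$ and put
$$c=\frac dr-1 .$$
Since $G$ has an edge, $d\ge 2r$, so $c\ge1$. Write $x_+=\max\{x,0\}$. In sums, $a$ runs over the positive eigenvalues of $A$ and $b$ over the absolute values of the negative ones, both with multiplicity. Thus $\sum a=\sum b$.

### 2.1. A dimension count

**Lemma 2.** *For every $t\ge0$,*
$$
\sum_a(a-ct)_+\ \le\ \sum_b(b-t)_+ . \tag{1}
$$

*Proof.* Write $A=\sum_i\lambda_iu_iu_i^*$ with $u_1,\dots,u_n$ orthonormal. Let $B_i$ be the $nd\times d$ matrix obtained by stacking the blocks $u_i(v)P_v$, $v\in V$. The $(v,w)$ block of $B_iB_i^*$ is $u_i(v)\overline{u_i(w)}\,P_vP_w$. Hence
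$$
\operatorname{tr}(B_iB_i^*)=r,\qquad 
\sum_iB_iB_i^*=\operatorname{diag}(P_v)\preceq I,\qquad 
\sum_i\lambda_iB_iB_i^*=(A_{vw}P_vP_w)_{v,w}=0. \tag{2}
$$

Let $S=\{i:\lambda_i>ct\}$. Let $R$ be the orthogonal projector onto the span of the $d|S|$ columns of the matrices $B_i$ with $i\in S$, and put
$$\gamma_i=\frac1r\operatorname{tr}(RB_iB_i^*).$$
Then $0\le\gamma_i\le1$, because $0\preceq R\preceq I$. For $i\in S$ we have $RB_i=B_i$, so $\gamma_i=1$. Taking the trace against $R$ in the last two relations of (2) gives
$$
\sum_i\gamma_i\le\frac{\operatorname{tr}R}{r}\le\frac{d|S|}{r}=(c+1)|S|,\qquad \sum_i\gamma_i\lambda_i=0 .
$$
Separating the terms with $i\in S$, we get $\sum_{i\notin S}\gamma_i\le c|S|$ and $\sum_{i\in S}\lambda_i=-\sum_{i\notin S}\gamma_i\lambda_i$. Therefore
$$
\sum_a(a-ct)_+=\sum_{i\in S}\lambda_i-tc|S|\ \le\ \sum_{i\notin S}\gamma_i(-\lambda_i-t)\ \le\ \sum_b(b-t)_+ . \qquad\blacksquare
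$$

### 2.2. Integration

**The case $p>1$.** For all $x,s>0$,
$$
\int_0^\infty(x-st)_+\,t^{p-2}\,dt=\frac{s^{1-p}x^p}{p(p-1)} .
$$
So integrating (1) against $t^{p-2}$ gives $\mathcal E_p^+\le c^{p-1}\mathcal E_p^-$.

**The case $0\le p<1$.** Subtracting (1) from $\sum a=\sum b$ gives
$$
\sum_a\min\{a,ct\}\ \ge\ \sum_b\min\{b,t\}. \tag{3}
$$
For $0<p<1$ and all $x,s>0$,
$$
\int_0^\infty\min\{x,st\}\,t^{p-2}\,dt=\frac{s^{1-p}x^p}{p(1-p)} .
$$
So integrating (3) against $t^{p-2}$ gives $\mathcal E_p^-\le c^{1-p}\mathcal E_p^+$. This also holds for $p=0$, because for small $t>0$ inequality (3) reads $ct\,\mathcal E_0^+\ge t\,\mathcal E_0^-$.

**Conclusion.** Replacing $A$ by $-A$ exchanges $\mathcal E_p^+$ and $\mathcal E_p^-$. So for $p\ne1$ both ratios in the definition of $H(p)$ are at most $c^{|p-1|}$, that is, $H(p)\le c$.

For $p=1$, note that $g(p)=\log(\mathcal E_p^+/\mathcal E_p^-)$ is differentiable and $g(1)=0$. Hence $\log H(p)=|g(p)/(p-1)|$ tends to $|g'(1)|$ as $p\to1$. Thus the limit $H(1)$ exists, and it too is at most $c$.

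We have shown that $d/r\ge1+H(p)$ for every $d/r$-representation. Taking the infimum gives $\xi_f(G)\ge1+H(p)$.

### 2.3. The standard comparisons

The remaining inequalities of Theorem 1 are quoted in [5] from [10, 11]. We include the usual arguments for completeness.

- $\xi(G)$ is the least $d$ for which $G$ has a $d/1$-representation. So $\xi\ge\xi_f$.

- $\chi_q(G)$ is the least $k$ for which there are orthogonal projectors $P_{v,1},\dots,P_{v,k}$ on some $\mathbb C^m$ with $\sum_jP_{v,j}=I$ for all $v$, and $P_{v,j}P_{w,j}=0$ for all $j$ and all $vw\in E$. The projectors $P_{v,1}\oplus\dots\oplus P_{v,k}$ have trace $m$, so they form a $km/m$-representation. So $\chi_q\ge\xi_f$.

- $\chi_f(G)$ is the least total weight of a nonnegative weighting of the independent sets that covers each vertex with weight at least $1$. This linear program has a rational optimal solution. Clearing denominators gives independent sets $J_1,\dots,J_d$ that cover each vertex at least $r$ times, where $d/r=\chi_f$. For each $v$, choose $r$ indices $j$ with $v\in J_j$, and let $P_v$ project onto those coordinates of $\mathbb C^d$. This is a $d/r$-representation. So $\chi_f\ge\xi_f$.

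Finally, a proper $k$-colouring gives a feasible solution of value $k$ in each of these three definitions. Use, respectively, the coordinate axes of $\mathbb C^k$, the colour indicators with $m=1$, and weight $1$ on each colour class. So $\chi\ge\xi,\chi_q,\chi_f$. This proves Theorem 1. $\blacksquare$

## 3. Comparison with earlier arguments

The proof in [5] has four stages.

1. It conjugates the representation by a Haar-random unitary. Schur's lemma then shows that the resulting random block-diagonal projector $Q$ has scalar mean.
2. For positive semidefinite $M$, it proves a majorization between the spectrum of $M$ and the rescaled expected spectrum of $QMQ$, using Weyl's monotonicity theorem. Schur convexity and Jensen's inequality turn this into a Schatten norm inequality.
3. It proves a second Schatten norm inequality, in the opposite direction, by comparing $\operatorname{tr}\big((QMQ)^p\big)$ with $\operatorname{tr}(QM^pQ)$.
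4. It applies both inequalities to lifts of $(1+\epsilon)A^+$ and $\epsilon A^++A^-$, where $A^\pm$ are the positive and negative parts of $A$, and then chooses $\epsilon$ optimally.

None of these stages occurs in Section 2. There is no averaging, no majorization theorem, no eigenvalue comparison theorem and no matrix power. The only matrix we diagonalize is $A$. The exponent $p$ enters only after the linear algebra is finished. In particular, the case $p=0$, which was the conjecture of Elphick and Wocjan, is just Lemma 2 for small $t$. The two proofs share their starting point: the last identity in (2) says that $\operatorname{diag}(P_v)$ compresses $A\otimes I_d$ to zero.

The idea behind Lemma 2 comes from the usual proof of Hoffman's inequality [9], which states that the largest adjacency eigenvalue and the $\chi-1$ smallest ones have nonpositive sum. There one projects onto the pieces of the top eigenvector cut out by the colour classes, and takes a trace. Wocjan, Elphick and Darbari [12] did this for quantum colourings, and de Carli Silva, Coutinho and Grandsire [2] for fractional colourings.

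Coutinho and Higino [3] recently proved a fractional form of Hoffman's inequality for the Lovász number $\vartheta(\overline G)$, also by weighting the eigenvalues with numbers in $[0,1]$. Theorem 1 does not hold for that parameter: the $5$-cycle has $\vartheta(\overline{C_5})=\sqrt5<5/2=1+H(0)$.

Those arguments treat one top eigenvector. Our additional step is to treat all eigenvectors above a threshold at once, and then integrate over the threshold. Building convex functions from the functions $(x-t)_+$ is a classical device [8].

## 4. By-products

This section is not needed for Theorem 1. From now on let $c=\xi_f(G)-1$. By continuity, (1) still holds for this value of $c$.

**Corollary 3.** *For every convex $f:[0,\infty)\to\mathbb R$ with $f(0)=0$,*
$$
c\sum_af(a/c)\le\sum_bf(b).
$$

*Proof.* Interpolate $f$ linearly between the finitely many points $0$, $a/c$ and $b$. On these points $f$ then agrees with a function $\alpha x+\sum_j\beta_j(x-t_j)_+$, where $t_j>0$ and, by convexity, $\beta_j\ge0$. For the linear term the claim is an equality. For each other term it is (1). $\blacksquare$

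**Corollary 4.** *Let $p>0$ and $p\ne1$, and let $m(x)$ be the multiplicity of $x$ as an eigenvalue of $A$. Then $\xi_f(G)=1+H(p)$ if and only if, after possibly replacing $A$ by $-A$,*
$$m(-x)=c\,m(cx)\qquad\text{for all }x>0 .$$
*In particular, equality for one such $p$ implies equality for all of them.*

*Proof.* Let $D(t)\ge0$ be the right side of (1) minus the left side. In both ranges of $p$, the integrals of Section 2.2 give
$$
\int_0^\infty D(t)\,t^{p-2}\,dt=\frac{\mathcal E_p^--c^{1-p}\mathcal E_p^+}{p(p-1)} .
$$
Since $D$ is continuous, $H(p)=c$ if and only if $D\equiv0$ for $A$ or for $-A$. The function $D$ is piecewise linear and vanishes for large $t$. So it vanishes identically if and only if its slope never jumps. The jump at $x>0$ is $m(-x)-c\,m(cx)$. $\blacksquare$

**Example.** Inequality (1) can give more than all the $p$-energy bounds together. Take the adjacency matrix of the disjoint union of $K_3$, $K_{1,4}$ and $K_2$. The values of $a$ are $2,2,1$ and the values of $b$ are $2,1,1,1$. At $t=1$, inequality (1) gives $2(2-c)\le1$, so $\xi_f\ge5/2$.

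On the other hand, put $y=2^p$. Then $g(p)=\log\frac{2y+1}{y+3}$, and
$$
0<g'(p)=\frac{5y\log2}{2y^2+7y+3}<\frac{\log 2}{2}.
$$
By the mean value theorem, $1+H(p)\le1+\sqrt2<5/2$ for every $p\ge0$.
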